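\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\M{\mathcal M}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Kc{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\Nc{\mathcal N}
\newcommand\Rc{\mathcal R}
\newcommand\Sc{\mathcal S}
\newcommand\Tc{\mathcal T}
\newcommand\Wc{\mathcal W}
\newcommand\TT{\mathbb T}
\newcommand\PP{\mathbb P}
\newcommand\ab{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\cb{\mathbf c}
\newcommand\hb{\mathbf h}
\newcommand\mb{\mathbf m}
\newcommand\nb{\mathbf n}
\newcommand\ub{\mathbf u}
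\newcommand\Eb{\mathbf E}
\newcommand\Gb{\mathbf G}
\newcommand\Hb{\mathbf H}
\newcommand\Mb{\mathbf M}
\newcommand\eps{\varepsilon}
\newcommand\DT{\operatorname{DT}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Universality of DT--operators]{Local circularity of free polynomials and the universality of DT--operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be any noncommutative polynomial in free semicircular elements. Restrict $Z-z$ to the Haagerup--Schultz subspace of the disc of radius $r$ about $z$, and divide by $r$. We prove that, for almost every $z$ with respect to the absolutely continuous part of the Brown measure, the resulting operators converge in distribution as $r\to0$ to Voiculescu's circular operator. The convergence holds jointly with the Haagerup--Schultz projections. Sets of other shapes give DT--operators, whose parameters depend on the shape alone. The same is true throughout the bulk of the spectrum for the sum of an arbitrary operator and a free circular element. As a consequence, the Schur blocks belonging to nearby eigenvalues of the corresponding random matrices have a universal limit.
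\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brown measure and spectral subspaces}

We first recall the spectral theory of a general element of a finite von Neumann algebra. Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L^2(\M)$. Corners of $\M$ carry their normalized traces. The \emph{Brown measure} of $Z\in\M$ is the probability measure $\mu_Z$ with
\[
\log\Delta(Z-w)=\int\log|\zeta-w|\,d\mu_Z(\zeta),
\]
where $\Delta$ is the Fuglede--Kadison determinant \cite{B}. A projection $q\in\M$ is \emph{$Z$--invariant} if $Zq=qZq$, and in this case $\mu_Z=\tau(q)\mu_{Zq}+\tau(1-q)\mu_{(1-q)Z}$. We write $\D$ for the closed unit disc and $|B|$ for the area of a set $B$.

\begin{thm}[Haagerup and Schultz \cite{HS}]\label{thm:HS}
For every Borel set $B\subseteq\C$ there is a projection $P=P(Z,B)\in W^*(Z)$ with these properties.
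\begin{enumerate}
\item Its range is hyperinvariant for $Z$, and $\tau(P)=\mu_Z(B)$.
\item The measures $\mu_{ZP}$ and $\mu_{(1-P)Z}$ are concentrated on $B$ and on $\C\setminus B$, respectively.
\item If $q$ is $Z$--invariant and $\mu_{Zq}$ is concentrated on $B$, then $q\le P$.
\item If $\limsup_j\|Z^j\xi\|^{1/j}\le r$, then $\xi$ is in the range of $P(Z,r\D)$.
\end{enumerate}
\end{thm}

The map $B\mapsto P(Z,B)$ preserves finite joins and meets \cite{Sch}. It follows from (iii) that $P(ZP(Z,B'),B)=P(Z,B)$ for $B\subseteq B'$, and that $P(F(Z),B)=P(Z,F^{-1}(B))$ for polynomials $F$.

Theorem~\ref{thm:HS} solves the invariant subspace problem relative to $\M$ unless $\mu_Z$ is a point mass, and recent examples show that this exception is needed \cite{OAI}. However, it describes the restrictions $ZP(Z,B)$ only through their Brown measures, which do not see the failure of normality. The question considered here is what these restrictions look like as operators.

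\subsection{Blow--ups and DT--operators}

The answer has been known for two families with special symmetry: the DT--operators of Dykema and Haagerup \cite{DH} and, for discs centered at the origin, the R--diagonal operators (see \'Sniady and Speicher \cite{SS}). A $\DT(\mu,\sigma)$--operator is a limit in $*$--moments of $N\times N$ matrices whose diagonal entries have law $\mu$, whose entries above the diagonal are complex Gaussian of variance $\sigma^2/N$, and whose other entries vanish, all entries being independent. Let $\nu_B$ be the uniform distribution on $B$. We use the following facts from \cite[Theorems 3.1, 5.2 and 5.4]{DH}. The standard circular operator $c$ is $\DT(\nu_\D,1)$. If $Z$ is $\DT(\mu,\sigma)$, then its spectrum is the support of $\mu$, and
\begin{equation}\label{eq:DH}
ZP(Z,B)\quad\text{is}\quad\DT\big(\mu|_B/\mu(B),\ \sigma\sqrt{\mu(B)}\big)
\qquad\text{if }\mu(B)>0.
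\end{equation}
(The local spectral subspaces used in \cite{DH} agree with those above, by Theorem~\ref{thm:HS}(iii).) In particular, $r^{-1}cP(c,r\D)$ is again standard circular for $r\le1$.

We show that this self--similar operator is what one sees on magnifying much more general operators. For $z$ in the support of $\mu_Z$, put
\[
p_r=P(Z,z+r\D),\qquad Z_{z,r}=r^{-1}(Z-z)p_r\in p_r\M p_r .
\]
The only obvious bound for the norm of this \emph{blow--up} is $O(1/r)$. We say that tuples in tracial von Neumann algebras \emph{converge in distribution} if they become uniformly bounded and convergent in $*$--moments after adding operators whose range projections have trace tending to $0$. A \emph{Jordan set} is a bounded Borel set whose boundary has area zero.

\begin{defi}
The operator $Z$ is \emph{circular at $z$} if, for all Jordan sets $B_1,\dots,B_m\subseteq\D$, the tuple
\[
\big(Z_{z,r},P(Z,z+rB_1),\dots,P(Z,z+rB_m)\big)
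\]
converges in distribution as $r\to0$ to $\big(c,P(c,B_1),\dots,P(c,B_m)\big)$.
\end{defi}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Let $Z$ be any nonconstant noncommutative polynomial in finitely many free semicircular elements. There is an open set $\Omega\subseteq\C$, with complement of area zero, on which $\mu_Z$ has a continuous density $\rho$, such that $Z$ is circular at every $z\in\Omega$ with $\rho(z)>0$.
\item Let $Z=Z_0+\sqrt t\,c$, where $t>0$ and $Z_0\in\M$ is any operator $*$--free from $c$. Then $Z$ is circular at every point of the open set
\[
\Omega_t=\{z\mid\tau(|Z_0-z|^{-2})>1/t\}.
\]
\end{enumerate}
\end{thm}

Part (i) includes $*$--polynomials in free circular elements. For polynomials in circular elements without adjoints, $\mu_Z$ is absolutely continuous \cite{CKMYZ}, so the conclusion holds $\mu_Z$--almost everywhere. In part (ii), $\mu_Z$ is absolutely continuous and its support is $\overline{\Omega_t}$ \cite{Zh,BYZ}. Combining the definition with \eqref{eq:DH} and rescaling gives the following.

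\begin{cor}\label{cor:DT}
At each of these points $z$, and for every Jordan set $B$ of positive area, $r^{-1}(Z-z)P(Z,z+rB)$ converges in distribution to a $\DT\big(\nu_B,\sqrt{|B|/\pi}\big)$--operator.
\end{cor}

The limit has no parameter that depends on $Z$ or $z$. The joint convergence shows that the relative position of nearby spectral subspaces is universal too. We make no claim about the singular part of $\mu_Z$, where the statement fails already for self--adjoint $Z$. Nor do we prove that the norms of the blow--ups stay bounded; see Conjecture~\ref{conj}.

Earlier work on these two classes of operators concerns the Brown measure and the spectrum \cite{BSS,Zh,BYZ}. In particular, Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} have shown that, for polynomials, the Brown measure is supported on the whole spectrum and is the limiting eigenvalue distribution of the GUE model. For random matrices with independent entries there are universality theorems for boundedly many eigenvalues and eigenvector overlaps \cite{MO,Os}, and thermalization estimates for singular vectors \cite{CEHS}. Theorem~\ref{thm:main} concerns the full $*$--distribution on a spectral subspace, and in (ii) no matrix model is assumed to exist.

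In \S\ref{sec:crit}, we reduce local circularity to the convergence of certain moments of regularized resolvents. The spectral subspace of a small disc is encoded in the kernel of a Toeplitz operator, and Arveson's factorization theorem \cite{Ar} shows that this kernel is stable in the limit. The symbol is obtained by a variant of the Grushin reduction \cite{SZ}.

In \S\ref{sec:dyson}, we obtain these moments from the operator--valued Dyson equation. At the boundary of its domain this equation has a degenerate direction, which is familiar in the scalar setting \cite{AK}. After matrix amplification, the motion in that direction is governed by a single universal equation, \eqref{eq:universal}. It has the form of the saddle point equation of the non--Hermitian sigma model of physics (cf.\ \cite{NK}).

In \S\ref{sec:ex}, we verify the required nondegeneracy for circular perturbations and for noncomposite polynomials. We use the balanced polar decomposition of \cite{AEK} and Vol\v ci\v c's free Bertini theorem \cite{Vo}. A determinant formula and a condition excluding intertwiners play related roles in \cite{CKMYZ}, and the Dyson equation of a self--adjoint noncomposite polynomial is analyzed in \cite{W}. Composite polynomials are treated in \S\ref{sec:comp}.

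In \S\ref{sec:appl}, we apply the theorem to Schur blocks of random matrices, and we find a restriction on the DT--operators that are also polynomials or circular perturbations.

\section{A criterion for local circularity}\label{sec:crit}

In this section we show that local circularity follows from information about the small singular values and singular vectors of $X=Z-z$. For $\eta>0$ put
\[
\Pi=\Pi_\eta=\eta^2(X^*X+\eta^2)^{-1},\qquad R=(X^*X+\eta^2)^{-1}X^*,
\]
so that $RX=1-\Pi$. The letters $C$ and $C'$ denote constants independent of the small parameters.

\begin{defi}\label{def:bulk}
We call $z$ a \emph{bulk point} of $Z$ if the following hold.
\begin{itemize}
\item[(a)] Near $z$, the measure $\mu_Z$ has a continuous density, whose value $\rho$ at $z$ is positive.
\item[(b)] $\tau(1_{[0,x]}(|Z-w|))\le Cx$ for all $x>0$ and all $w$ near $z$.
\item[(c)] The limit $v=\lim_{\eta\to0}\tau(\Pi_\eta)/\eta$ exists and is positive. With $\ell=(v\eta/\pi\rho)^{1/2}$, the operators $N_k=(\ell R)^k\Pi$, $k\ge0$, satisfy $\|N_k\|\le C^{k+1}$ and $\tau(N_k^*N_k)\le C^{2k+2}\eta$ for small $\eta$.
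\item[(d)] For every nonempty word $W$ in the $N_k$ and $N_k^*$, the limit of $\tau(W)/v\eta$ as $\eta\to0$ exists, and is the same as for $(Z,z)=(c,0)$.
\end{itemize}
\end{defi}

That $0$ is a bulk point of $c$ follows from Theorem~\ref{thm:regular} and Proposition~\ref{prop:circ}, whose proofs do not use the results of this section.

\begin{thm}\label{thm:bulk}
If $z$ is a bulk point, then $Z$ is circular at $z$. Moreover,
\begin{equation}\label{eq:loc}
\lim_{K\to\infty}\ \limsup_{r\to0}\ r^{-1}\|(1-\Pi_{Kr^2})p_r\|_{L^2(\tau)}=0.
\end{equation}
\end{thm}

The proof follows three lemmas. It is convenient to work in the tracial ultraproduct $\Nc$ of the corners $p_r\M p_r$, taken along a sequence $r\to0$ and a free ultrafilter. The operator $Z$ is circular at $z$ if and only if every such $\Nc$ contains a standard circular element $\cb=(c_r)$ with
\begin{equation}\label{eq:ultra}
Z_{z,r}-c_r\to0\ \text{ in measure},\qquad (P(Z,z+rB))_r=P(\cb,B)
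\end{equation}
for all Jordan sets $B\subseteq\D$. Necessity follows from $P(c,B)\in W^*(c)$. For sufficiency, replace $Z_{z,r}$ by $Z_{z,r}1_{[0,3]}(|Z_{z,r}|)$ and use $\|c\|=2$.

\begin{lemma}\label{lem:inter}
If $A,A',h\in\M$ and $Ah=hA'$, then $h$ maps the range of $P(A',B)$ into that of $P(A,B)$. Hence $\mu_{A'}(B)\le\mu_A(B)+\tau(\ker h)$.
\end{lemma}
\begin{proof}
The operator $\left(\begin{smallmatrix}0&h\\0&0\end{smallmatrix}\right)$ commutes with $A\oplus A'$. Apply hyperinvariance to $P(A\oplus A',B)=P(A,B)\oplus P(A',B)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $A=(A_i)$ belong to a tracial ultraproduct. If $\mu_{A_i}\to\mu_A$ weakly along the ultrafilter and $\mu_A(\partial B)=0$, then $(P(A_i,B))_i=P(A,B)$.
\end{lemma}
\begin{proof}
Put $q_i=P(A_i,B)$. Then $q=(q_i)$ is $A$--invariant, so $\mu_A=\nu+\nu'$ with $\nu=\tau(q)\mu_{Aq}$ and $\nu'=\tau(1-q)\mu_{(1-q)A}$. Write $U[\cdot]$ for logarithmic potentials. For $\eps>0$,
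\[
U[\mu_{A_i}|_B](w)\le\tfrac12\tau\big(q_i\log(|(A_i-w)q_i|^2+\eps)\big).
\]
The left side converges to $U[\mu_A|_B]$ as a distribution in $w$, and the right side converges locally uniformly. Letting $\eps\to0$ afterwards gives $U[\mu_A|_B]\le U[\nu]$ almost everywhere. Likewise $U[\mu_A|_{\C\setminus B}]\le U[\nu']$. The sums of the two sides agree, so $\nu=\mu_A|_B$. Now use Theorem~\ref{thm:HS}(i) and (iii).
\end{proof}

Let $\tilde\tau$ be the product trace on $L^\infty(\partial\D)\bar\otimes\M$. Let $H^\infty$ and $H^2_+$ be its Hardy spaces, and let $P_-$ be the projection onto $H^2_-=(H^2_+)^\perp$. The next lemma is unchanged if $\tau$ is multiplied by a constant.

\begin{lemma}\label{lem:szego}
Let $y$ be affiliated with $L^\infty(\partial\D)\bar\otimes\M$, and suppose that $I=\tilde\tau\log(1+y^*y)<\infty$. There is $\Theta\in H^\infty$ with $\|\Theta\|\le1$, $\|1-\Theta\|_2^2\le I$ and $\|y\Theta\|_2^2\le I$.
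\end{lemma}
\begin{proof}
Suppose first that $y$ is bounded. By \cite{Ar}, $(1+y^*y)^{-1}=\Theta\Theta^*$ with $\Theta^{\pm1}\in H^\infty$. Multiplying on the right by a unitary of $\M$, we arrange that $\Theta(0)\ge0$. As $\log\Delta(\Theta(w))$ is harmonic in the disc, $\tau\log\Theta(0)=-I/2$, and therefore $\tau(1-\Theta(0))\le I/2$. Thus $\|1-\Theta\|_2^2\le2\tau(1-\Theta(0))\le I$. Since $\Theta^*(1+y^*y)\Theta=1$, we also have
\[
\|y\Theta\|_2^2=\tau(1)-\|\Theta\|_2^2\le\tau(1-\Theta(0)^2)\le I.
\]
In general, apply this to $\min(|y|,m)$ and take a weak$^*$ limit point as $m\to\infty$. The three bounds persist by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Fix $\theta>0$ with $\theta C\le1/2$, where $C$ serves in (c) for both $(Z,z)$ and $(c,0)$. Determine $\eta$ from $r$ by $r=\theta\ell$, and put
\[
M_k=\theta^kN_k=(rR)^k\Pi,\qquad \tau_r=\frac{\tau}{\pi\rho r^2}=\frac{\tau}{\theta^2v\eta}.
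\]
In this proof, $2$--norms and $\tilde\tau$ are formed with $\tau_r$. We have $\tau_r(p_r)\to1$, and both $\|M_k\|$ and $\|M_k\|_2$ are $O(2^{-k})$, uniformly in $r$.

\smallskip
\emph{Step 1: a Toeplitz equation.}
Let $\Kc$ be the space of square summable sequences $(\xi_j)_{j\ge0}$ in $L^2(\M)$ with $X\xi_j=r\xi_{j+1}$. By Theorem~\ref{thm:HS}(iv), all their terms lie in the range of $p_r$. Identify a sequence with $\sum_j\xi_jw^{-j-1}\in H^2_-$. Then $\Kc=\{f\in H^2_-\mid(X-rw)f\in H^2_+\}$.

Since $(rR)^{k+1}=M_krX^*/\eta^2$, the spectral radius of $rR$ is at most $1/2$. For $w\in\D$ put
\[
\Phi(w)=1-\sum_{k\ge0}M_kw^k=(1-wrR)^{-1}R(X-rw).
\]
By (b), $R$ and $X-rw$ are injective. Hence $\Kc$ is the kernel of the Toeplitz operator $\TT=P_-\Phi$ on $H^2_-$, which is given by
\[
(\TT\xi)_j=\xi_j-\sum_kM_k\xi_{j+k}.
\]
From $R^{-1}=X+\eta^2(X^*)^{-1}$ we obtain the identity of affiliated operators
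\[
\Phi(w)^{-1}=1+\eta^2(X-rw)^{-1}(X^*)^{-1}.
\]
Let $\mathsf s_u$ denote generalized singular numbers \cite{FK} for $\tilde\tau$. As $\eta/r^2$ is constant, (b) gives $\mathsf s_u(\eta(X-rw)^{-1})\le C/u$, and similarly for $\eta(X^*)^{-1}$. So for $e\in L^2(\tilde\tau)$,
\[
\mathsf s_{4u}(\Phi^{-1}e)\le\mathsf s_u(e)+C^2\|e\|_2\,u^{-5/2}.
\]
Integrating in $u$, we find, uniformly for small $r$,
\begin{equation}\label{eq:logbound}
\tilde\tau\log\big(1+|\Phi^{-1}e|^2\big)\le C'\big(\|e\|_2^2+\|e\|_2^{2/5}\big).
\end{equation}

\smallskip
\emph{Step 2: stability of the kernel.}
The projection $\PP$ onto $\Kc$ is a matrix with entries in $\M$. Its first column is $\PP\delta=(h_0,h_1,\dots)$, where $\delta=(1,0,0,\dots)$. For $0<\eps<1/2$, let $\chi_\eps(x)=\max(1-x/\eps,0)$ and $f^\eps=\chi_\eps(\TT^*\TT)\delta$.

We can write $\chi_\eps(x)=\tilde\chi(x)(1-x)$ with $\tilde\chi$ continuous and $0\le\tilde\chi\le1$, and $\|(1-\TT^*\TT)\delta\|_2\le C$. So $\|f^\eps\|_2\le C$. Now approximate $\tilde\chi$ by a polynomial and truncate the series for $\TT$. This approximates $f^\eps$, in operator norm and in $2$--norm, by finitely supported columns whose entries are polynomials without constant term in the $M_k$ and $M_k^*$. The approximation is uniform in $r$, and the same polynomials serve for $Z$ and for $c$. By (d), $\|f^\eps\|_2$ has a limit as $r\to0$. So do the traces of words of length at least two in the entries of $f^\eps$ and their adjoints, and these limits are the same as for $c$. We claim that
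\begin{equation}\label{eq:stab}
\lim_{\eps\to0}\ \limsup_{r\to0}\ \|f^\eps-\PP\delta\|_2=0.
\end{equation}

Let $a>0$. If $\eps<\eps_0$, then $0\le\chi_\eps\le\chi_{\eps_0}$, and hence
\[
\|f^{\eps_0}-f^\eps\|_2^2\le\|f^{\eps_0}\|_2^2-\|f^\eps\|_2^2.
\]
As $\lim_r\|f^\eps\|_2$ is monotone in $\eps$, we can choose $\eps_0$ so that $\limsup_r\|f^{\eps_0}-f^\eps\|_2<a$ for all $\eps<\eps_0$. Approximating $f^{\eps_0}$ by a finitely supported column, we find an integer $J$ with the following property. For each $\eps<\eps_0$ and all small $r$, the truncation $f'$ of $f=f^\eps$ to its first $J$ entries satisfies $\|f-f'\|_2\le2a$. As a function on the circle, $f'$ has norm at most $J$.

Put $e=\TT f$, so that $\|e\|_2\le C\sqrt\eps$. Apply Lemma~\ref{lem:szego} to $y=\Phi^{-1}e$, and let $F=(f-y)\Theta$. Then $F\in L^2$ and $\Phi F=(\Phi f-e)\Theta\in H^2_+$. Since $\Phi H^2_+\subseteq H^2_+$, it follows that $P_-F\in\Kc$. Therefore
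\[
\|f-\PP f\|_2\le\|f-F\|_2\le J\sqrt I+4a+\sqrt I .
\]
By \eqref{eq:logbound}, $I\to0$ as $\eps\to0$, uniformly in $r$. Since $\PP f=\PP\delta$, this proves \eqref{eq:stab}.

\smallskip
\emph{Step 3: recovering the operator.}
Write $A_r=Z_{z,r}$. The contractions $h_0\ge0$ and $h_1=A_rh_0$ lie in $p_r\M p_r$. The closure of the range of $h_0$ is the closure of the set of first terms of elements of $\Kc$.

Consider the case $(Z,z)=(c,0)$. Here $A_r$ is circular, and $\Kc$ consists of its square summable orbits. So the joint distribution of $(A_r,h_0,h_1)$ does not depend on $r$; denote a triple with this distribution by $(c,h_0^c,h_1^c)$. For $r'<1$, the restriction of $c$ to $P(c,r'\D)$ has spectral radius $r'$, and these projections increase to $1$. Thus $h_0^c$ is injective. As $ch_0^c=h_1^c$, we have $c\in W^*(h_0^c,h_1^c)$.

Return to $Z$, and let $\hb_0,\hb_1\in\Nc$ be the classes of $h_0,h_1$. By Step 2, their $*$--moments of length at least two equal those of $h_0^c,h_1^c$. In particular, the distribution of $\hb_0$ has mass one on $(0,1]$, so $\hb_0$ is injective. Then $1$ is a strong limit of polynomials in $\hb_0$ without constant term, and all $*$--moments agree. Hence there is a circular element $\cb=(c_r)\in\Nc$ with $\cb\hb_0=\hb_1$. Now $(A_r-c_r)h_0\to0$ in $2$--norm, and injectivity of $\hb_0$ gives $A_r-c_r\to0$ in measure.

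\smallskip
\emph{Step 4: the projections.}
Let $S^*$ be the backward shift. As $\Kc$ is invariant under $S^*$, we have $S^*\PP S\le\PP$. The upper left entry of this inequality is $A_rh_0A_r^*\le h_0$. So, with $h=h_0^{1/2}$, there is a \emph{contraction} $A_r'\in p_r\M p_r$ such that $A_rh=hA_r'$. The classes $\hb$ and $\mathbf A'$ satisfy $\hb\mathbf A'\hb=\hb_1$, whence $\cb\hb=\hb\mathbf A'$.

By Lemma~\ref{lem:inter}, $\mu_{\mathbf A'}=\nu_\D$, and $\mu_{A_r'}-\mu_{A_r}\to0$ in total variation. By (a), $\mu_{A_r}\to\nu_\D$. So for a Jordan set $B\subseteq\D$, Lemma~\ref{lem:cont} gives $(P(A_r',B))_r=P(\mathbf A',B)$. By Lemma~\ref{lem:inter} again, the range projection of $\hb P(\mathbf A',B)$ lies under both $(P(A_r,B))_r$ and $P(\cb,B)$. All three projections have trace $|B|/\pi$, so they coincide. This proves \eqref{eq:ultra}.

Finally, $\TT\PP\delta=0$ gives $(1-\Pi)h_0=\sum_{k\ge1}M_kh_k$. This has norm at most $2C^2\theta$, with $C$ as in (c). Here $h_0$ does not depend on $\theta$, while $\eta=Kr^2$ with $K=\pi\rho/v\theta^2$. Letting $\theta\to0$ and using the injectivity of $\hb_0$ gives \eqref{eq:loc}.
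\end{proof}

\section{The Dyson equation near a regular point}\label{sec:dyson}

We now give a finite dimensional condition that implies the conditions of Definition~\ref{def:bulk}. Let $s_1,\dots,s_d$ be free standard semicircular elements, free from a von Neumann subalgebra $\Ac\subseteq\M$. Let
\[
L=b+\sum_ja_js_j,\qquad b\in M_n(\Ac),\quad a_j\in M_n(\C)\text{ not all zero}.
\]
We say that $L$ \emph{linearizes} $Z$ if, in the block decomposition $n=1+(n-1)$, the block $L_{22}$ is invertible and $Z=L_{11}-L_{12}L_{22}^{-1}L_{21}$. Let $E$ be the first diagonal matrix unit, and $b_z=b-zE$.

Fix a UHF algebra $\Bc$ containing a unital copy of every $M_k(\C)$. Below, $\tau$ also denotes the slice map that integrates out $\M$. For $\lambda=(\alpha,\beta,\Lambda,\Lambda')\in\Bc^4$, put
\[
\bb(\lambda)=\begin{pmatrix}\alpha E&b_z-\Lambda E\\-b_z^*+\Lambda'E&\beta E\end{pmatrix},\qquad
\ab_j=\begin{pmatrix}0&a_j\\-a_j^*&0\end{pmatrix},
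\]
\[
\Hb(\lambda)=\bb(\lambda)+\sum_j\ab_js_j,\qquad \Sc x=\sum_j\ab_jx\ab_j^*.
\]
For $x\in M_{2n}(\Bc)$, let $x_{ik}\in M_n(\Bc)$ be its four blocks, and let $\hat x_{ik}\in\Bc$ be the upper left entry of $x_{ik}$. By the Schur complement formula, the upper left entries of the four blocks of $\Hb(\lambda)^{-1}$ form the matrix
\begin{equation}\label{eq:schur}
\begin{pmatrix}\alpha&X-\Lambda\\-X^*+\Lambda'&\beta\end{pmatrix}^{-1},\qquad X=Z-z.
\end{equation}
The function $\mb(\lambda)=\tau(\Hb(\lambda)^{-1})$ satisfies the \emph{Dyson equation}
\begin{equation}\label{eq:dyson}
\mb=\nb(\mb,\lambda):=\tau\big((\bb(\lambda)+\Sc\mb)^{-1}\big).
\end{equation}
This is standard when $\bb$ has positive invertible real part \cite{V,HRS}. By analytic continuation, it holds near every $\lambda$ for which $\Re\bb(\lambda)\ge0$ and $\Hb(\lambda)$ is invertible, and in particular near $(\eta,\eta,w,\bar w)$ for $\eta>0$ and $w\in\C$.

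At such a scalar point, $\Hb^*$ is conjugate to $\Hb$ by $\diag(1,-1)$. Hence
\begin{equation}\label{eq:form}
\mb=\begin{pmatrix}y_1&-g^*\\g&y_2\end{pmatrix},\qquad Y:=\Re\mb=\diag(y_1,y_2)\ge0,
\end{equation}
and \eqref{eq:schur} gives
\begin{equation}\label{eq:hats}
\hat y_1=\hat y_2=\eta\,\tau\big((|X-w|^2+\eta^2)^{-1}\big),\qquad
\hat g=-\partial_w\,\tau\log(|X-w|^2+\eta^2).
\end{equation}

\begin{defi}\label{def:regular}
The point $z$ is \emph{regular} if $\mb(\eta,\eta,0,0)$ converges as $\eta\downarrow0$ to a matrix $\mb_0$ such that
\begin{enumerate}
\item $\Re\mb_0>0$, and the inverse $\Mb=(\bb(0)+\Sc\mb_0)^{-1}$ exists;
\item the map $\Lc x=x+\tau(\Mb(\Sc x)\Mb)$ on $M_{2n}(\C)$ has kernel of dimension at most one.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:regular}
Near a regular point $z$, the measure $\mu_Z$ has a real analytic density. If this density is positive at $z$, then $z$ is a bulk point.
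\end{thm}
\begin{proof}
Write $\mb_0$ as in \eqref{eq:form}, and let $v=\hat y_1=\hat y_2>0$. The map $\nb$ is holomorphic near $(\mb_0,0)$ in $M_{2n}(\Bc)\times\Bc^4$.

\smallskip
\emph{Step 1: a symmetry and a conservation law.}
For invertible $V\in\Bc$, put
\[
\mb^V=\diag(V,1)\,\mb\,\diag(1,V^{-1}),\qquad
\lambda^V=(\alpha V^{-1},V\beta,\Lambda,V\Lambda'V^{-1}).
\]
Then $\bb(\lambda^V)+\Sc\mb^V=\diag(1,V)(\bb(\lambda)+\Sc\mb)\diag(V^{-1},1)$, and so
\[
\nb(\mb^V,\lambda^V)=\nb(\mb,\lambda)^V.
\]
In particular, $\mb_0^V$ solves \eqref{eq:dyson} for $\lambda=0$. Differentiating in $V$ shows that $x_0=\diag(y_1,-y_2)$ spans $\ker\Lc$.

Let $\Tr$ denote the $\Bc$--valued trace on $M_n(\Bc)$, and define
\[
\Wc(\mb,x)=\Tr\big(((\Sc\mb)x)_{11}-(x(\Sc\mb))_{22}\big).
\]
We have $\Wc(\mb,\mb)=0$. Indeed, with $y=\mb\ab_j^*\mb$, the $j$th term is $\Tr(a_jy_{21}-y_{21}a_j)$, and $a_j$ has scalar entries. Now let $\mb$ be arbitrary near $\mb_0$, and put $K=\bb(\lambda)+\Sc\mb$ and $\nb=\nb(\mb,\lambda)$. Apply $\Tr\circ\tau$ to $(KK^{-1})_{11}-(K^{-1}K)_{22}=0$. The terms containing $b_z$ cancel, and we are left with
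\begin{equation}\label{eq:ward}
\alpha\hat n_{11}-\hat n_{22}\beta-[\Lambda,\hat n_{21}]+\Wc(\mb,\nb-\mb)=0.
\end{equation}
Put $\varphi=\Wc(\mb_0,\cdot\,)$, a functional on $M_{2n}(\C)$. Linearizing \eqref{eq:ward} at $\lambda=0$ gives $\varphi\circ\Lc=0$, while
\[
\varphi(x_0)=2\sum_j\Tr(a_jy_2a_j^*y_1)>0.
\]
Thus $M_{2n}(\C)=\ker\varphi\oplus\C x_0$, and $\Lc$ is a bijection of $\ker\varphi$.

\smallskip
\emph{Step 2: the reduced equation.}
Every $\mb$ near $\mb_0$ is uniquely of the form $\mb_0^V+x$, with $V$ near $1$ and $x\in\ker\varphi\otimes\Bc$ small. By the implicit function theorem, the equation
\[
\nb(\mb,\lambda)-\mb=x_0\otimes\kappa
\]
determines small $x$ and $\kappa\in\Bc$ as holomorphic functions of $(V,\lambda)$ near $(1,0)$. We now regard $\mb$ and $\nb$ as functions of $(V,\lambda)$. The map $\kappa\mapsto\Wc(\mb,x_0\otimes\kappa)$ is close to multiplication by $\varphi(x_0)$, so it is invertible. By \eqref{eq:ward}, the Dyson equation near $(\mb_0,0)$ is therefore equivalent to
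\[
\Rc(V,\lambda):=\alpha\hat n_{11}-\hat n_{22}\beta-[\Lambda,\hat n_{21}]=0.
\]

At $\lambda=0$ we have $\hat n_{11}=vV$ and $\hat n_{22}=vV^{-1}$, and $\hat n_{21}=\hat g$ is a scalar. For $\alpha=\beta=0$, equation \eqref{eq:ward} then shows that $\kappa$ is of second order in $(\Lambda,\Lambda')$. So the first order variation of $\mb$ in $(\Lambda,\Lambda')$ solves the Dyson equation linearized at $\mb_0^V$. Transporting it to $\mb_0$ by the symmetry, we get a solution $\dot\mb$ of
\[
\Lc\dot\mb=x'\otimes\Lambda+x''\otimes V^{-1}\Lambda'V,
\]
where $x'$ and $x''$ are fixed scalar matrices. Neither the symmetry nor the addition of an element of $\ker\Lc\otimes\Bc$ changes the $(2,1)$ block. Hence there are numbers $\gamma,\gamma'$ such that
\begin{equation}\label{eq:n21}
\hat n_{21}=\hat g+\gamma'\Lambda+\gamma V^{-1}\Lambda'V+O\big(\|\alpha\|+\|\beta\|+\|\Lambda\|^2+\|\Lambda'\|^2\big).
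\end{equation}

\smallskip
\emph{Step 3: scalar parameters.}
For $\lambda=(\eta,\eta,w,\bar w)$ and scalar $V$, we have $\Rc/\eta=\hat n_{11}-\hat n_{22}$. At $\lambda=0$ this equals $v(V-V^{-1})$, which has a simple zero at $V=1$. So the Dyson equation has a solution that is real analytic in $(\eta,w)$ near $(0,0)$. For small $\eta>0$, the matrix $\mb(\eta,\eta,0,0)$ is close to $\mb_0$. By local uniqueness, our solution agrees with $\mb(\eta,\eta,w,\bar w)$ on a nonempty open set, and hence, by analyticity, wherever $\eta>0$.

Now \eqref{eq:hats} gives condition (b). It also shows that $\mu_Z$ has near $z$ the real analytic density $-\pi^{-1}\partial_{\bar w}\hat m_{21}|_{\eta=0}$. By \eqref{eq:n21}, the value $\rho$ of this density at $z$ satisfies $\gamma=-\pi\rho$. From now on, assume $\rho>0$.

\smallskip
\emph{Step 4: the scaling limit.}
Take $\lambda=(\eta,\eta\beta,\ell\Lambda,\ell\Lambda')$, with $v\eta=\pi\rho\ell^2$. By \eqref{eq:n21}, $\Rc/v\eta$ is holomorphic in $(\ell,V,\beta,\Lambda,\Lambda')$ near $(0,1,1,0,0)$. At $\ell=0$, its vanishing is the equation
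\begin{equation}\label{eq:universal}
V-V^{-1}\beta+[\Lambda,V^{-1}\Lambda'V]=0,
\end{equation}
which contains no reference to $Z$. Its derivative in $V$ at the base point is $2$. Apply the implicit function theorem once more. We obtain $\eps_0\in(0,1)$ such that
\[
F_\ell(\beta,\Lambda,\Lambda')=v^{-1}\hat n_{22},
\]
evaluated on the solution, is holomorphic and uniformly bounded for small $\ell$ and $\|1-\beta\|,\|\Lambda\|,\|\Lambda'\|<2\eps_0$. As $\ell\to0$, it converges to $V^{-1}$, where $V$ is the solution of \eqref{eq:universal} near $1$. For fixed small $\ell>0$, local uniqueness shows that $F_\ell=v^{-1}\hat m_{22}(\lambda)$ near $(\beta,\Lambda,\Lambda')=(1,0,0)$.

\smallskip
\emph{Step 5: moments.}
The matrix \eqref{eq:schur} equals $(\Gb^{-1}-U)^{-1}$, where
\[
\Gb=\begin{pmatrix}\eta(XX^*+\eta^2)^{-1}&-R^*\\R&\Pi/\eta\end{pmatrix},\qquad
U=\ell\Lambda\,e_{12}-\ell\Lambda'e_{21}+\eta(1-\beta)e_{22}.
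\]
In the Neumann series $\sum_j\Gb(U\Gb)^j$, we have
\[
\big(\Gb(\ell e_{12}\Gb)^k\big)_{22}=N_k/\eta,\qquad
\big(\Gb(-\ell e_{21}\Gb)^k\big)_{22}=N_k^*/\eta,
\]
and an insertion of $\eta e_{22}$ multiplies two such expressions. So a word $W$ with $m$ letters, whose indices are $k_1,\dots,k_m$, arises as $W/\eta$ from a specific string of $j=m-1+\sum k_i$ insertions.

Choose $\Lambda,\Lambda',1-\beta\in M_{j+1}(\C)\subseteq\Bc$ as follows. For $1\le i\le j$, put $\eps_0$ in position $(i,i+1)$ of the matrix that produces the $i$th insertion, and let all other entries be zero. The Neumann series terminates, and the $(1,j+1)$ entry of $v^{-1}\hat m_{22}$ is $\eps_0^j\tau(W)/v\eta$. By analytic continuation along the segment from $(1,0,0)$, this is also the $(1,j+1)$ entry of $F_\ell$. It follows that
\[
|\tau(W)|\le C\eta\,\eps_0^{-j},
\]
with $C$ independent of $W$, and that $\tau(W)/v\eta$ has a limit determined by \eqref{eq:universal}. Since $0$ is a regular point of $c$ with positive density (Proposition~\ref{prop:circ}), this proves (d). Taking $W=(N_k^*N_k)^m$, first with $m=1$ and then with $m\to\infty$, proves the two bounds in (c).
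\end{proof}

\section{Examples of regular points}\label{sec:ex}

We begin with circular perturbations. Together with Theorems~\ref{thm:bulk} and~\ref{thm:regular}, the next proposition proves Theorem~\ref{thm:main}(ii).

\begin{prop}\label{prop:circ}
For $Z=Z_0+\sqrt t\,c$, every point of $\Omega_t$ is regular, and the density of $\mu_Z$ is positive there.
\end{prop}
\begin{proof}
Take $n=1$, $b=Z_0$, $a_1=\sqrt{t/2}$ and $a_2=ia_1$. Then $\Sc x=t\diag(x_{22},x_{11})$. Let $z\in\Omega_t$ and $X_0=Z_0-z$. For $u=\eta+t\hat m_{22}(\eta,\eta,0,0)$, the Dyson equation gives
\[
1-\eta/u=t\,\tau\big((X_0^*X_0+u^2)^{-1}\big).
\]
As $\eta\downarrow0$, the number $u$ decreases to the unique $u_0>0$ at which the right side equals $1$. So $\mb$ converges, and Definition~\ref{def:regular}(i) holds with
\[
\Mb=\begin{pmatrix}u_0&X_0\\-X_0^*&u_0\end{pmatrix}^{-1}.
\]
Using the equation for $u_0$, we find
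\[
(\Lc x)_{11}=tu_0^2\,\tau\big((X_0^*X_0+u_0^2)^{-2}\big)(x_{11}+x_{22}).
\]
An element $x$ of $\ker\Lc$ is determined by $\Sc x$, so the kernel has dimension at most one. Positivity of the density on $\Omega_t$ is proved in \cite{Zh}; see also \cite[Theorem 7.10]{BYZ}.
\end{proof}

For the rest of this section, $Q\in\C\langle x_1,\dots,x_d\rangle$ is nonconstant, $Q(0)=0$, and $Z=Q(s_1,\dots,s_d)$. We assume that $Q$ is \emph{noncomposite}, that is, not of the form $F(Q')$ with $F\in\C[t]$ of degree at least two. The free Bertini theorem \cite{Vo} says that, for all but finitely many $z$, the polynomial $Q-z$ is then not a product of two nonconstant polynomials. We write $\Pi_\eta(z)$ to show the dependence of $\Pi_\eta$ on $z$.

\begin{thm}\label{thm:noncomp}
There are a linearization of $Z$, an open set $\Omega_Q\subseteq\C\setminus\{0\}$ with complement of area zero, and a finite set $\Gamma\subseteq\partial\D$, such that the following hold.
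\begin{enumerate}
\item Each $z\in\Omega_Q$ is regular or has a neighborhood of $\mu_Z$--measure zero.
\item If $z\ne z'$ are regular points in $\Omega_Q$ and $z/\overline{z'}\notin\Gamma$, then $\tau(\Pi_\eta(z)\Pi_\eta(z'))=O(\eta^2)$.
\end{enumerate}
\end{thm}

The proof is at the end of the section. We first construct the linearization. Define linear maps $\partial_j$ on polynomials by $f=f(0)+\sum_jx_j\partial_jf$. Let $\mathcal V$ be the span of the polynomials $\partial_{j_1}\cdots\partial_{j_k}Q$ with $k\ge1$. It contains $1$, and its elements have degree less than $\deg Q$. Choose a basis $f_1=1,f_2,\dots,f_n$ of $\mathcal V$, adapted to the filtration by degree, with $f_i(0)=0$ for $i\ge2$. Let $f$ be the column of the $f_i$, and define scalar matrices by
\[
b=\diag(0,-1,\dots,-1),\qquad a_jf=(\partial_jQ,\partial_jf_2,\dots,\partial_jf_n)^{\mathrm t}.
\]
Then $(b+\sum_ja_jx_j)f=(Q,0,\dots,0)^{\mathrm t}$, and $-L_{22}$ is unipotent triangular. So $L$ linearizes $Z$, with $\Ac=\C$. For $z\ne0$, consider the tuples
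\[
\Tc_z=(b_z^{-1}a_j)_j,\qquad \Tc_z^*=\big((b_z^*)^{-1}a_j^*\big)_j.
\]
The second is similar to the adjoint of the first. The first assertion of the next lemma is known \cite{HKV}; we include a proof for our pencil.

\begin{lemma}\label{lem:pencil}
For all but finitely many $z$, the tuple $\Tc_z$ is irreducible. If $\Tc_z$ is similar to $\Tc_{z'}$, or $\Tc_z^*$ to $\Tc^*_{z'}$, then $z=z'$. There is a finite set $\Gamma\subseteq\partial\D$ such that $z/\overline{z'}\in\Gamma$ whenever $\Tc_z$ is similar to $\Tc^*_{z'}$ or $\Tc_z^*$ to $\Tc_{z'}$.
\end{lemma}
\begin{proof}
Suppose $z\ne0$ and $Q-z$ does not factor. Up to transposition, $-b_z^{-1}a_j$ is the matrix of the operator
\[
D_ju=\partial_j\big(u+z^{-1}u(0)(Q-z)\big)
\]
on $\mathcal V$. Let $U\ne0$ be invariant under all $D_j$, and let $u_0\ne0$ have least degree in $U$. If $u\in U$ and $u(0)=0$, then $\partial_ju\in U$. It follows that $u_0(0)\ne0$. By induction on the degree, applied to $u-(u(0)/u_0(0))u_0$, we get $U\subseteq\C\langle x\rangle u_0$. Since
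\[
u_0+z^{-1}u_0(0)(Q-z)=\sum_jx_jD_ju_0,
\]
the polynomial $u_0$ is a right factor of $Q-z$, and so it is constant. Then $U$ contains $1$ and every $\partial_jQ$, and is invariant under every $\partial_j$. Thus $U=\mathcal V$.

For Hermitian $N\times N$ matrices $\Xi_j$, the Schur complement formula gives
\[
\det\Big(1+\sum_jb_z^{-1}a_j\otimes\Xi_j\Big)=\det\big(1-Q(\Xi)/z\big),
\]
and the corresponding determinant for $\Tc_z^*$ is the complex conjugate. Let $Q_+$ be the homogeneous part of $Q$ of top degree. By Amitsur's theorem \cite{Am}, $\det Q_+(\Xi)$ does not vanish identically when $N$ is large. As Hermitian tuples are Zariski dense, we can choose a Hermitian $\Xi$ with $d_N=\det Q_+(\Xi)\ne0$. Replace $\Xi$ by $t\Xi$ with $t$ real, and compare leading coefficients in $t$. In the first two cases, we get $z^N=(z')^N$ for all large $N$, so $z=z'$. In the last two, we get $(z/\overline{z'})^N=d_N/\overline{d_N}$, and one value of $N$ defines $\Gamma$.
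\end{proof}

Fix $z\ne0$ with $\Tc_z$ irreducible. Write $\mb$ for $\mb(\eta,\eta,0,0)$, in the form \eqref{eq:form}, and put $\bb=\bb(0)$ and $\Eb=\diag(E,E)$. The Dyson equation and its real part read
\begin{equation}\label{eq:real}
\begin{gathered}
\mb^{-1}=\bb+\eta\Eb+\Sc\mb,\\
Y=\mb^*(\eta\Eb+\Sc Y)\mb=\mb(\eta\Eb+\Sc Y)\mb^*.
\end{gathered}
\end{equation}
Note that $\bb^{-1}\ab_j$ is block diagonal, its blocks being the $j$th members of $\Tc_z^*$ and $\Tc_z$. We will also use the identity
\begin{equation}\label{eq:det}
\tau\log(X^*X+\eta^2)=-\log|\det\mb|-\tfrac12\Re\Tr(\mb\,\Sc\mb).
\end{equation}
Its left side is $(\Tr\otimes\tau)\log|\Hb|$, because $\Delta(L_{22})=1$. To prove it, replace $\Hb$ by $\Hb+t$ with $t\ge0$. Both sides then have derivative $\Re\Tr\mb$ in $t$, and their difference tends to $0$ as $t\to\infty$.

\begin{lemma}\label{lem:bounded}
The matrix $\mb$ stays bounded as $\eta\downarrow0$. At any limit point, either $Y>0$ or $Y=0$.
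\end{lemma}
\begin{proof}
We first prove the dichotomy, for $\eta>0$ and for limit points together. If $\xi\in\ker Y$, then \eqref{eq:real} gives $\eta\Eb\mb\xi=0$ and $\ab_j\mb\xi\in\ker Y$. Therefore
\[
\bb\mb\xi=\xi+\sum_j(\ab_j\mb)^2\xi\in\ker Y.
\]
Comparing dimensions, $\mb\ker Y=\bb^{-1}\ker Y$, and this space is invariant under every $\bb^{-1}\ab_j$. It is the direct sum of $(b_z^*)^{-1}\ker y_2$ and $b_z^{-1}\ker y_1$. By irreducibility, each $y_i$ is zero or positive definite. Since $\hat y_1=\hat y_2$, the dichotomy follows, and $Y>0$ when $\eta>0$.

Now let $0<\eta\le1$. The matrix $K=Y^{-1/2}\mb Y^{-1/2}$ is the identity plus an off--diagonal skew--adjoint matrix. So $K$ is normal and $|K|$ is block diagonal. Put
\[
T=Y^{1/2}|K|^{1/2}=\diag(T_1,T_2),\qquad \ub=K|K|^{-1}.
\]
Then $\mb=T\ub T^*$, with $\ub$ unitary and $\Re\ub>0$. Let $\tilde\Sc$ be defined like $\Sc$, using $T^*\ab_jT$ in place of $\ab_j$. Then
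\[
\ub^*=T^*(\bb+\eta\Eb)T+\tilde\Sc\ub .
\]
Taking real parts gives $\tilde\Sc(\Re\ub)\le\Re\ub$, so the positive map $\tilde\Sc$ has spectral radius at most one. As it is self--adjoint for the Hilbert--Schmidt inner product, it is a contraction for that norm. Consequently $T_1^*a_jT_2$ and $T_1^*b_zT_2$ are bounded, and
\[
|\Tr(\mb\Sc\mb)|=|\Tr(\ub\tilde\Sc\ub)|\le2n.
\]

By \eqref{eq:det}, $|\det T_1\det T_2|^2=|\det\mb|$ is bounded below. So $T_1^*b_zT_2$ has a bounded inverse, and the matrices $T_2^{-1}b_z^{-1}a_jT_2$ are bounded. By Burnside's theorem, $\Tc_z$ generates $M_n(\C)$, and hence $\|T_2\|\|T_2^{-1}\|\le C$. Since $T_1^*=(T_1^*b_zT_2)T_2^{-1}b_z^{-1}$, we get $\|T_1\|\|T_2\|\le C$. This bounds $g$ and $\|y_1\|\|y_2\|$, and therefore $\hat y_1=\hat y_2$.

Finally, $Y=\tau(\eta\,\Hb^{-1}\Eb(\Hb^{-1})^*)$. By the Schur complement formula, the two nonzero columns of $\Hb^{-1}\Eb$ are obtained from $\Gb$ by left multiplication by a bounded matrix independent of $\eta$. As $\eta\Gb\Gb^*=\Re\Gb$, it follows that $\Tr Y\le C\hat y_1$.
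\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\mb$ and $\mb'$ be such limit points at $z$ and $z'$, with real parts $Y,Y'>0$. Suppose $z/\overline{z'}\notin\Gamma$. Then the map $x\mapsto x+\mb(\Sc x)\mb'$ is injective if $z\ne z'$. If $z=z'$ and $\mb=\mb'$, its kernel has dimension at most one.
\end{lemma}
\begin{proof}
Let $x$ be in the kernel, and put
\[
k=x(Y')^{-1},\qquad y=kY'k^*,\qquad d_j=\mb\ab_jk+k(\mb')^*\ab_j.
\]
Expanding, and using \eqref{eq:real} at $z'$ and $\mb(\Sc x)\mb'=-x$, we find
\[
\sum_jd_jY'd_j^*=\mb(\Sc y)\mb^*-y.
\]
By \eqref{eq:real} at $z$, the matrix $\Sc Y$ is positive definite, and its trace pairing with the right side is $\Tr(Y\Sc y)-\Tr((\Sc Y)y)=0$. Thus every $d_j$ vanishes. The Dyson equations give
\[
\mb\bb=1+\sum_j(\mb\ab_j)^2,\qquad -(\mb')^*\bb'=1+\sum_j((\mb')^*\ab_j)^2,
\]
so also $\mb\bb k=-k(\mb')^*\bb'$. With $k'=-\mb^{-1}k(\mb')^*$, we have shown that $\ab_jk=k'\ab_j$ and $\bb k=k'\bb'$. Hence $k$ intertwines $\Tc_{z'}^*\oplus\Tc_{z'}$ with $\Tc_z^*\oplus\Tc_z$.

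If $z\ne z'$, then $k=0$ by Lemma~\ref{lem:pencil} and Schur's lemma. If $z=z'$ and $\mb=\mb'$, then $k=\diag(k_1,k_2)$ with $k_1,k_2$ scalars, and $k'=\diag(k_2,k_1)$. The $(1,1)$ block of $\mb k'=-k\mb^*$ gives $k_2=-k_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncomp}]
For $\eps>0$, the Dyson equation with $\bb+\eta\Eb+\eps$ in place of $\bb+\eta\Eb$ has a unique solution with positive definite real part \cite{HRS}, and $\mb$ is its limit as $\eps\downarrow0$. So $\mb$ is a semialgebraic function of $(\eta,z)$. By Lemma~\ref{lem:bounded}, it has a limit $\mb_0(z)$ as $\eta\downarrow0$ for all but finitely many $z$, and this limit is semialgebraic in $z$.

By semialgebraic stratification \cite{BCR}, there is an open set $\Omega_Q\not\ni0$, with complement of area zero, on which $\Tc_z$ is irreducible, $z/\bar z\notin\Gamma$, and $\mb_0$ is continuously differentiable. We can also arrange that, on each component, either $Y>0$ throughout or $Y=0$ throughout. Where $Y>0$, the point $z$ is regular by Lemma~\ref{lem:kernel}.

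On a component where $Y=0$, the Dyson equation becomes $g^{-1}=b_z-\sum_ja_jga_j$. Using this equation and letting $\eta\downarrow0$ in \eqref{eq:det}, we obtain, locally,
\begin{gather*}
\log\Delta(Z-z)=\Re\Psi(g(z),z)-n,\\
\Psi(g,z)=-\log\det g+\Tr(b_zg)-\tfrac12\sum_j\Tr(ga_jga_j).
\end{gather*}
The function $\Psi$ is holomorphic, and the equation for $g(z)$ says that $g(z)$ is a critical point of $\Psi(\cdot,z)$. So $\partial_{\bar z}[\Psi(g(z),z)]=0$. Thus $\log\Delta(Z-z)$ is harmonic, and $\mu_Z$ vanishes on this component. This proves (i).

For (ii), use primes for objects at $z'$, and let $\Eb_2=\diag(0,E)$ and $x=\tau(\Hb^{-1}\Eb_2(\Hb')^{-1})$. Then $\hat x_{22}=\eta^{-2}\tau(\Pi_\eta(z)\Pi_\eta(z'))$. Apply the Dyson equation with the parameters
\[
\alpha=\eta,\qquad\beta=\eta-\eps e_{12},\qquad\Lambda=\diag(0,z'-z),\qquad\Lambda'=\Lambda^*
\]
in $M_2(\C)$, for small $\eps$. Its upper right corner is
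\[
x+\mb(\Sc x)\mb'=\mb\Eb_2\mb'.
\]
By Lemma~\ref{lem:kernel}, $x$ stays bounded as $\eta\downarrow0$.
\end{proof}

\section{Local circularity of arbitrary polynomials}\label{sec:comp}

For a composite polynomial, a small spectral subspace has several pieces. We show that they are asymptotically orthogonal and that each gives the same circular limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $Z=F(Z')$, where $F\in\C[t]$ and $Z'=Q(s_1,\dots,s_d)$, with $Q$ noncomposite and $Q(0)=0$. By Theorems~\ref{thm:noncomp} and~\ref{thm:regular}, $\mu_{Z'}$ has a continuous density $\rho'$ on $\Omega_Q$, and the points of $\Omega_Q$ where $\rho'>0$ are regular bulk points.

Let $\Omega$ be the set of noncritical values $z$ of $F$ whose preimages $z_1,\dots,z_m$ all lie in $\Omega_Q$ and satisfy $z_i/\overline{z_j}\notin\Gamma$ for all $i,j$. Locally, $z_i=\phi_i(z)$ with $\phi_i$ holomorphic and nonconstant, so a relation $\phi_i=\gamma\overline{\phi_j}$ holds only on a null set. Hence $\Omega$ is open and its complement has area zero. On $\Omega$, the measure $\mu_Z=F_*\mu_{Z'}$ has the continuous density
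\[
\rho(z)=\sum_i\rho'(z_i)\,|F'(z_i)|^{-2}.
\]

Fix $z\in\Omega$ with $\rho(z)>0$, and an ultraproduct $\Nc$ of the corners $p_r\M p_r$. For a Jordan set $B\subseteq\D$, let $q_i(B)=P(Z',\phi_i(z+rB))$ and $q_i=q_i(\D)$. For small $r$,
\begin{equation}\label{eq:join}
P(Z,z+rB)=\bigvee_iq_i(B),\qquad \tau(P(Z,z+rB))=\sum_i\tau(q_i(B)).
\end{equation}
Denote the classes in $\Nc$ by $\mathbf q_i(B)$ and $\mathbf q_i$. If $\rho'(z_i)=0$, then $\mathbf q_i=0$, and we discard the index $i$.

Choose $C>0$ so that the numbers $\kappa_i=CF'(z_i)$ all have modulus greater than one. Then $q_i\le P(Z',z_i+Cr\D)$ for small $r$. The sets $\phi_i(z+rB)$ and $z_i+Cr\kappa_i^{-1}B$ differ by a set of area $o(r^2)$, so the corresponding projections differ by $o(r^2)$ in trace norm. By Theorem~\ref{thm:bulk}, $Z'$ is circular at $z_i$. Expanding $F$ about $z_i$, we get
\[
Z_{z,r}q_i-\kappa_iZ'_{z_i,Cr}\,q_i\to0\quad\text{in measure}.
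\]
So $Z_{z,r}q_i$ converges in measure to an element $\cb_i\in\mathbf q_i\Nc\mathbf q_i$ with the distribution of $\kappa_icP(c,\kappa_i^{-1}\D)$, and $P(\cb_i,B)=\mathbf q_i(B)$. By \eqref{eq:DH} and rotation invariance, $\cb_i$ is standard circular in its corner.

Let $i\ne j$, and write $\Pi_i=\Pi_{Kr^2}(z_i)$. With $2$--norms for $\tau$,
\[
\|q_iq_j\|_2\le\|(1-\Pi_i)q_i\|_2+\|(1-\Pi_j)q_j\|_2+\tau(\Pi_i\Pi_j)^{1/2}.
\]
For fixed $K$, the last term is $O(r^2)$ by Theorem~\ref{thm:noncomp}(ii). Letting $r\to0$ and then $K\to\infty$, and using \eqref{eq:loc}, we find $\|q_iq_j\|_2=o(r)$. Thus the $\mathbf q_i$ are orthogonal, and by \eqref{eq:join} their sum is $1$.

It follows that $\cb=\sum_i\cb_i$ is standard circular in $\Nc$. Since $Z_{z,r}\sum_iq_i\to\cb$ and $\sum_iq_i\to1$ in measure, we have $Z_{z,r}\to\cb$ in measure. Finally, \eqref{eq:join} gives
\[
(P(Z,z+rB))_r=\sum_i\mathbf q_i(B)=P(\cb,B).
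\]
This is \eqref{eq:ultra}.
\end{proof}

\section{Schur blocks, and DT--operators that are also polynomials}\label{sec:appl}

Let $Z_N$ be one of the following $N\times N$ random matrices: a fixed nonconstant polynomial in independent normalized GUE matrices, or $A_N+\sqrt t\,G_N$, where $G_N$ is a normalized complex Ginibre matrix and the $A_N$ are deterministic, uniformly bounded and convergent in $*$--moments. Let $Z$ be the limit of $Z_N$ in $*$--moments, and let $z$ be one of the points in Theorem~\ref{thm:main}.

For a Jordan set $B$ of positive area, let $Z_N(r)$ be the restriction of $r^{-1}(Z_N-z)$ to the sum of the generalized eigenspaces of $Z_N$ for the eigenvalues in $z+rB$. It is the leading block of a Schur form in which these eigenvalues come first.

\begin{cor}
For each small $r>0$, the matrices $Z_N(r)$ converge almost surely in $*$--moments as $N\to\infty$. As $r\to0$, their limits converge in distribution to a $\DT\big(\nu_B,\sqrt{|B|/\pi}\big)$--operator.
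\end{cor}
\begin{proof}
Almost surely, the $Z_N$ are uniformly bounded and converge to $Z$ in $*$--moments. Their eigenvalue distributions converge almost surely to $\mu_Z$, by \cite[Theorem 1.1]{CKMYZ} in the first case and by \cite{Sn} in the second. Since $\mu_Z$ has a density near $z$, Lemma~\ref{lem:cont} identifies the limit of $Z_N(r)$ as $r^{-1}(Z-z)P(Z,z+rB)$. Now apply Corollary~\ref{cor:DT}.
\end{proof}

Dykema and Haagerup showed that elliptic operators are $\DT(\mu,\sigma)$, with $\mu$ uniform on an ellipse \cite[Theorem 3.2]{DH}. Their formulas show that the area of the ellipse is always $\pi\sigma^2$. Our theorem explains this relation.

\begin{cor}
Let $Z$ be a $\DT(\mu,\sigma)$--operator. If $Z$ has the $*$--distribution of a polynomial in free semicircular elements, then the density of the absolutely continuous part of $\mu$ takes almost everywhere one of the values $0$ and $1/\pi\sigma^2$. If $Z$ has the $*$--distribution of $Z_0+\sqrt t\,c$, then $\mu$ has density $1/\pi\sigma^2$ on $\Omega_t$.
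\end{cor}
\begin{proof}
Suppose $\mu$ has a continuous density near $z$, with value $\rho>0$ at $z$. By \eqref{eq:DH} and \cite[Corollary 2.11 and Remark 4.8]{DH}, the blow--ups $Z_{z,r}$ are uniformly bounded and converge in $*$--moments to a $\DT(\nu_\D,\sigma\sqrt{\pi\rho})$--operator. The squared $2$--norm of this operator is $(1+\pi\rho\sigma^2)/2$. If $Z$ is circular at $z$, this number is $1$.
\end{proof}

In particular, a smooth positive Brown density does not by itself imply local circularity.

Convergence in distribution allows a part of vanishing relative trace to be discarded. For elliptic operators this is unnecessary, by \eqref{eq:DH}. We expect it to be unnecessary in general.

\begin{conj}\label{conj}
At the points $z$ in Theorem~\ref{thm:main}, $\lim_{r\to0}\|Z_{z,r}\|=2$.
\end{conj}

\end{document}
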